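\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Homogeneous solutions of stationary Navier-Stokes equations with one singularity on the unit sphere: classification without axisymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $(-1)$-homogeneous solutions of the three dimensional stationary Navier-Stokes equations whose only singularity on the unit sphere is the south pole, with no symmetry assumption. Suppose that the singular ray acts as a line sink of strength $2\pi\tau$ with zero circulation. We prove that if $\tau>3/2$, then the solution is one of the explicit axisymmetric solutions of Li, Li and Yan. For $0<\tau\le 3/2$ the same holds under a rate of convergence to the sink, and we find the optimal exponent. For nonzero circulation we prove axisymmetry unless the radial velocity tends to $-\infty$ at the pole. We also show that an axisymmetric no-swirl solution is a limit of non-axisymmetric solutions, in a weighted supremum norm, if and only if $\tau\le 3/2$.
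\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the stationary Navier-Stokes equations in three dimensions,
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&-\Delta u+u\cdot\nabla u+\nabla p=0,\\
&\dive u=0,
\end{aligned}
\right.
\end{equation}
and their scale invariant solutions, for which $u$ is $(-1)$-homogeneous and $p$ is $(-2)$-homogeneous. The basic examples are the jets of Landau \cite{Landau}. Tian and Xin \cite{TianXin} characterized them among axisymmetric solutions, and \v{S}ver\'ak removed the symmetry assumption.

\medskip
\noindent\textbf{Theorem A (\cite{Sverak})} \emph{A nonzero $(-1)$-homogeneous solution of (\ref{NS}) which is $C^2$ on $\bS^2$ is a Landau solution.}
\medskip

We consider the next case, in which one singular point is allowed. Let $N$ and $S$ be the north and south poles, and $M:=\bS^2\setminus\{S\}$. From now on a \emph{solution} means a $(-1)$-homogeneous solution of (\ref{NS}) which is $C^2$ on $M$. It is then real analytic on $M$, see \cite{Morrey}. In spherical coordinates $(r,\theta,\phi)$, with $\theta=\pi$ at $S$, we write on the unit sphere
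\[
u=u_re_r+v,\qquad v=u_\theta e_\theta+u_\phi e_\phi .
\]
The solution is \emph{axisymmetric} if $u_r,u_\theta,u_\phi$ do not depend on $\phi$, and has \emph{no swirl} if $u_\phi=0$. Set
\[
U=(U_\theta,U_\phi):=\sin\theta\,(u_\theta,u_\phi),\qquad x:=\cos\theta,\qquad y:=\frac{1+x}{2},
\]
\[
J:=\{(\tau,\sigma)\mid \tau\le2,\ \sigma<1-\tau/4\}\cup\{(\tau,\sigma)\mid \tau\ge2,\ \sigma=\tau/4\}.
\]
Li, Li and Yan proved the following result. We state their explicit formulas in an equivalent form.

\medskip
\noindent\textbf{Theorem B (\cite[Theorems 1.1 and 1.2]{LLY1})} \emph{The axisymmetric no-swirl solutions are exactly the solutions $u_{\tau,\sigma}$, $(\tau,\sigma)\in J$, given by $u_r=dU_\theta/dx$ and}
\begin{equation}\label{explicit}
U_\theta=4(1-y)\Big(\frac\tau4+q(y)\Big),\qquad y\frac{dq}{dy}=q(b-q),\qquad q(1)=\sigma-\frac\tau4,\qquad b:=1-\frac\tau2 .
\end{equation}
\emph{A curve of axisymmetric solutions with nonzero swirl issues from $u_{\tau,\sigma}$ if $\tau<3$, and none does if $\tau>3$.}
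\medskip

These curves are also shown in \cite{LLY1} to be part of locally unique families. Both the classification and the local uniqueness assume axisymmetry, as do the results for two singularities in \cite{LLY2,LLY3}. Less is known without symmetry. Let $d=\pi-\theta$ be the distance to $S$. Singularities with $u=o(|\ln d|)$ are removable \cite{LLY4}. Yan \cite{Yan} obtained expansions of local solutions with $u=O(d^{-\mu})$, $\mu<1$, and constructed local non-axisymmetric ones. This class excludes every $u_{\tau,\sigma}$ with $\tau\neq0$. Liouville's formula gives some global non-axisymmetric solutions, such as the one generated by $e^z$, for which $U$ is unbounded; see \cite{LLY4,LY}. Li and Yan \cite[Section 2.1.3]{LY} asked whether there are non-axisymmetric solutions near the known axisymmetric ones.

We replace the symmetry assumption by a condition at the singular point:
\begin{equation}\label{limit}
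U\to(\tau,\kappa)\quad\text{as } d\to0,\ \text{uniformly in }\phi,
\end{equation}
where $\tau,\kappa\in\R$. Thus the singular ray absorbs the flux $2\pi\tau$ per unit length and carries the circulation $2\pi\kappa$. Define, with the principal square root,
\[
\Lambda(\tau,\kappa):=\frac\tau2+\operatorname{Re}\sqrt{\frac{\tau^2}{4}+1+i\kappa}.
\]
Then $\Lambda(\tau,\kappa)\ge\Lambda(\tau,0)>\tau$, and $\Lambda(\tau,0)>2$ if and only if $\tau>3/2$.

\begin{thm}\label{thm1}
Let $u$ be a solution satisfying (\ref{limit}) with $\tau>0$. If $\Lambda(\tau,\kappa)\le2$, which can happen only when $\tau\le3/2$, assume also that
\begin{equation}\label{rate}
U=(\tau,\kappa)+O(d^{\delta})\quad\text{for some }\delta>2-\Lambda(\tau,\kappa).
\end{equation}
(i) If $\kappa=0$, then $u=u_{\tau,\sigma}$ for some $\sigma$ with $(\tau,\sigma)\in J$.\\
(ii) If $\kappa\ne0$, then $\tau\le2$ and the radial vorticity has no zero on $M$. Moreover, $u$ is axisymmetric or $u_r\to-\infty$ at $S$.
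\end{thm}

Every $u_{\tau,\sigma}$ with $\tau>0$ satisfies the hypotheses of (i), with $\delta=2-\tau$ when $\tau\le3/2$. So (i) characterizes these solutions, as Theorem A does the Landau solutions. No smallness is assumed. For $\tau>2$, the only solution satisfying (\ref{limit}), with any $\kappa$, is $u_{\tau,\tau/4}$.

The next two theorems concern the solutions near $u_{\tau,\sigma}$. We use the weight of \cite[Theorem 1.2]{LLY1}, applied only to the tangential velocity:
\[
\|u\|_*:=\sup_M\ \cos\frac\theta2\,|v| .
\]

\begin{thm}\label{thm2}
For every $(\tau,\sigma)\in J$ with $\tau>3/2$ there is $\epsilon>0$ such that every solution $u$ with $\|u-u_{\tau,\sigma}\|_*<\epsilon$ is axisymmetric.
\end{thm}

Here $u$ may have swirl, nothing is assumed about $u_r$, and the limit (\ref{limit}) is not assumed to exist.

\begin{thm}\label{thm3}
Let $(\tau,\sigma)\in J$ with $\tau<3/2$, and let $0<\delta<\min\{1,2-\Lambda(\tau,0)\}$. There are non-axisymmetric solutions $u^n$, each satisfying $U^n=(\tau,0)+O(d^\delta)$, such that $\|u^n-u_{\tau,\sigma}\|_*\to0$.
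\end{thm}

Since $\Lambda(\tau,0)>1$ for $\tau>0$, neither the threshold $3/2$ nor the exponent $2-\Lambda(\tau,0)$ in Theorem \ref{thm1}(i) can be lowered. For $\tau\ne0$ the solutions $u^n$ are singular at $S$, so they are not symmetric about any other axis either.

By (\ref{explicit}), $u_{\tau,\sigma}$ is continuous in $(\tau,\sigma)$ with respect to $\|\cdot\|_*$ when $\tau<2$. Hence Theorems \ref{thm2} and \ref{thm3} answer the question of \cite{LY}, in this norm, at every point of $J$.

\begin{cor}
Let $(\tau,\sigma)\in J$. Then $u_{\tau,\sigma}$ is a limit in $\|\cdot\|_*$ of non-axisymmetric solutions if and only if $\tau\le3/2$.
\end{cor}

\begin{rmk}
The axisymmetric solutions with swirl and $2<\tau<3$ have unbounded $U_\phi$, by \cite[Theorem 1.4]{LLY1}. They do not satisfy (\ref{limit}), and $\|u\|_*=\infty$ for them.
\end{rmk}

\begin{rmk}
We do not know whether the solutions in Theorem \ref{thm1}(ii) with $u_r\to-\infty$ are always axisymmetric. Theorem \ref{thm2} settles this only near the no-swirl solutions with $\tau>3/2$. The endpoint $\delta=2-\Lambda$ in (\ref{rate}) is not treated.
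\end{rmk}

To prove Theorem \ref{thm1} we apply the isoperimetric inequality on $\bS^2$ to the level sets of $u_r$ and of $p+\frac12|v|^2-u_r$. A Pohozaev identity then forces equality in both. The use of these two tools to prove symmetry goes back to Bandle, Keady and Lions \cite{Lions}; see also \cite{CK}, and \cite{GPSY} for planar Euler flows with vorticity of one sign. The computation for $u_r$ is related to symmetrization for the Keller-Segel system \cite{DN}. The reduction to $\bS^2$ and the use of the sign of the radial vorticity come from \cite{Sverak}. The exponent $\Lambda$ is known from the linearization of the planar equations at a vortex-sink \cite{GHS,HW,GW}. Symmetry breaking in conical flows was studied through stability analysis in \cite{SH}.

In Section 2 we write (\ref{NS}) as a system on $\bS^2$ and derive the Pohozaev identity. The behavior of solutions near $S$ is determined in Section 3. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 4, 5 and 6 respectively. Section 7 contains two lemmas on ordinary differential equations.

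\section{Reduction of equations}

Below, $\nabla,\dive,\curl,\Delta$ act on $\bS^2$, and $a^\perp:=e_r\times a$ for a tangent vector $a$. Put
\[
f:=u_r,\qquad \omega:=\curl v,\qquad B:=p+\tfrac12|v|^2-f .
\]
The divergence free condition is $\dive v=-f$. At $r=1$, the three dimensional vorticity of $u$ is $\Omega=\omega e_r-(\nabla f)^\perp$, and
\[
-\Delta_{\R^3}u=-(\Delta f)e_r-\nabla f-(\nabla\omega)^\perp,\qquad
u\times\Omega=f\nabla f-\omega v^\perp-(v\cdot\nabla f)e_r .
\]
The function $p+\frac12|u|^2$ is $(-2)$-homogeneous and equals $B+f+\frac12f^2$ on $\bS^2$. Therefore, as in \cite{Sverak}, (\ref{NS}) is equivalent to
\begin{equation}\label{sys}
\dive v=-f,\quad \curl v=\omega,\quad \nabla B=(\nabla\omega-\omega v)^\perp,\quad \Delta f-\dive(fv)=-2(f+B).
\end{equation}
The third equation implies $\Delta\omega=\dive(\omega v)$.

Let $t:=\ln\tan(\theta/2)$ and $\rho:=\sin^2\theta=\cosh^{-2}t$. The metric is $\rho\,(dt^2+d\phi^2)$. The pole $S$ corresponds to $t=+\infty$, where $d\sim2e^{-t}$ and $y\sim e^{-2t}$. We denote the flat operators on the cylinder $\R\times\bS^1$ by $\nabla_0,\dive_0,\Delta_0$. Then
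\begin{align}
&\partial_tU_\theta+\partial_\phi U_\phi=-\rho f, && \partial_tU_\phi-\partial_\phi U_\theta=\rho\omega,\label{cylU}\\
&\partial_tB=U_\phi\omega-\partial_\phi\omega, && \partial_\phi B=\partial_t\omega-U_\theta\omega,\label{cylB}\\
&\Delta_0\omega=\dive_0(\omega U), && \Delta_0f=\dive_0(fU)-2\rho(f+B).\label{cylf}
\end{align}
A bar denotes the average in $\phi$, and $\Sigma_t:=(t-1,t+1)\times\bS^1$.

\begin{lem}\label{lemPoh}
Let $u$ be a solution and $I(t):=\int_{-\infty}^t\rho\bar B$. Then
\begin{align}
\overline{\partial_tf-U_\theta f}&=2(\bar U_\theta-I),\label{flux}\\
2\tanh t\,(\bar U_\theta-I)&=\rho(\bar f+\bar B)+\tfrac12\,\overline{U_\theta^2-U_\phi^2}.\label{Poh}
\end{align}
\end{lem}
\begin{proof}
All four sides tend to $0$ as $t\to-\infty$, since $u$ is smooth at $N$. Both sides of (\ref{flux}) have derivative $-2\rho(\bar f+\bar B)$. By (\ref{cylU}),
\[
\rho\,\overline{U_\theta f+U_\phi\omega}=-\tfrac12\,\partial_t\overline{U_\theta^2-U_\phi^2}.
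\]
Using this, (\ref{flux}), $\partial_t\bar B=\overline{U_\phi\omega}$ and $\partial_t\rho=-2\rho\tanh t$, we find that both sides of (\ref{Poh}) have derivative $2\rho(\bar U_\theta-I)-2\rho\tanh t\,(\bar f+\bar B)$.
\end{proof}

\begin{lem}\label{lemInt}
Let $\mathcal O'\Subset\mathcal O$ be bounded domains in the plane or the cylinder. Let $z$ be a smooth solution of $\Delta_0z=\dive_0(zU)+az+G$ in $\mathcal O$, with $|U|,|a|\le K$. Then
\[
\|z\|_{W^{1,4}(\mathcal O')}\le C(K,\mathcal O,\mathcal O')\big(\|z\|_{H^{-1}(\mathcal O)}+\|G\|_{L^\infty(\mathcal O)}\big).
\]
\end{lem}
\begin{proof}
Let $\zeta$ be a cutoff function equal to $1$ near the closure of $\mathcal O'$. Testing the equation with $\zeta^4z$ gives $\|\zeta^2\nabla_0z\|_2\le C(\|\zeta z\|_2+\|G\|_\infty)$. Hence
\[
\|\zeta z\|_2^2\le\|z\|_{H^{-1}}\|\zeta^2z\|_{H^1}\le C\|z\|_{H^{-1}}(\|\zeta z\|_2+\|G\|_\infty).
\]
This bounds $\|\zeta z\|_2$, and the interior $L^p$ estimates give the rest.
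\end{proof}

\begin{lem}\label{lemBound}
Let $u$ be a solution with $\|u\|_*\le K$. Then $v,f,\omega,B$ and each of their derivatives are bounded on compact subsets of $M$ in terms of $K$. For every constant vector $U^\infty$ and every $t\ge0$,
\begin{equation}\label{growth}
\|\omega\|_{W^{1,4}(\Sigma_t)}+\|f\|_{W^{1,4}(\Sigma_t)}+\|\nabla_0B\|_{L^4(\Sigma_t)}
\le C(K)\Big(1+e^{2t}\sup_{(t-2,t+2)\times\bS^1}|U-U^\infty|\Big).
\end{equation}
\end{lem}
\begin{proof}
We have $|U|\le2K$. By (\ref{cylU}), the $H^{-1}$ norms of $\omega$ and $f$ on $(t-2,t+2)\times\bS^1$ are at most $Ce^{2t}\sup|U-U^\infty|$. Lemma \ref{lemInt} gives the estimate for $\omega$, and (\ref{cylB}) gives the one for $\nabla_0B$. The same argument applies in a conformal chart containing the northern hemisphere. Taking $U^\infty=0$, we get $|B-B(N)|\le C(1+e^{2t})$.

Integrate (\ref{Poh}) over $0<t<1$ and use $\rho\bar f=-\partial_t\bar U_\theta$. The coefficient of $B(N)$ is $\int_0^1(1+\tanh t)^2dt>0$, and all other terms are bounded. So $|B(N)|\le C$ and $\rho|B|\le C$. Now Lemma \ref{lemInt} applies to $f$. Higher derivatives are bounded by a bootstrap in (\ref{sys}).
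\end{proof}

\section{Asymptotic behavior of solutions}

In this section $\tau>0$, $\kappa\in\R$ and $\Lambda=\Lambda(\tau,\kappa)$. Norms without a subscript are taken in $L^2(\bS^1)$ at fixed $t$. Set
\begin{equation}\label{lambda}
\lambda_m^\pm:=\frac\tau2\pm\sqrt{\frac{\tau^2}4+m^2+im\kappa},\qquad f_*:=\frac{\kappa^2-\tau^2}{2\tau}.
\end{equation}

\begin{prop}\label{propAs}
Let $u$ satisfy the hypotheses of Theorem \ref{thm1}.\\
(i) If $\kappa=0$, then $\omega\equiv0$ and $B$ is constant. If $\kappa\neq0$, then $\kappa\omega>0$ on $M$, $\tau\le2$, and $B\to+\infty$ at $S$.\\
(ii) The function $f$ has a limit $f(S)\in\{-\infty,f_*,+\infty\}$ at $S$.\\
(iii) The functions $f,\omega,B$ are integrable on $\bS^2$, and
\begin{equation}\label{ints}
\int f=-2\pi\tau,\qquad \int\omega=2\pi\kappa,\qquad \int B=2\pi\tau+\frac\pi2(\kappa^2-\tau^2).
\end{equation}
\end{prop}

The proof needs three lemmas.

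\begin{lem}\label{lemSplit}
Let smooth functions on a half cylinder satisfy
\begin{equation}\label{first}
\partial_tz=j+\tau z+E_1,\qquad \partial_tj=-\partial_\phi^2z+\kappa\,\partial_\phi z+\partial_\phi E_2+E_3 .
\end{equation}
There are locally Lipschitz functions $Z_\pm(t)\ge0$ such that $Z_++Z_-$ is comparable to $\|z-\bar z\|+\|j-\bar j\|_{H^{-1}(\bS^1)}$ and, for a.e.\ $t$,
\[
\partial_tZ_+\ge\Lambda Z_+-C\sum_i\|E_i\|,\qquad \partial_tZ_-\le(\tau-\Lambda)Z_-+C\sum_i\|E_i\| .
\]
The constants depend only on $\tau$ and $\kappa$.
\end{lem}
\begin{proof}
Let $z_m,j_m$ be the Fourier coefficients. For $m\ne0$ set
\[
a_m^\pm:=\frac{j_m+\lambda_m^\pm z_m}{\lambda_m^+-\lambda_m^-},\quad\text{so that}\quad z_m=a_m^+-a_m^-,\quad j_m=\lambda_m^+a_m^--\lambda_m^-a_m^+ .
\]
Since $\lambda_m^\pm$ are the roots of $\lambda^2-\tau\lambda=m^2+im\kappa$,
\[
\partial_ta_m^\pm=\lambda_m^\pm a_m^\pm+\frac{\lambda_m^\pm E_{1,m}+imE_{2,m}+E_{3,m}}{\lambda_m^+-\lambda_m^-}.
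\]
We have $\operatorname{Re}\lambda_m^+\ge\Lambda$, $\operatorname{Re}\lambda_m^-\le\tau-\Lambda$, $|\lambda_m^+-\lambda_m^-|\ge2|m|$ and $|\lambda_m^\pm|\le C|m|$. So we may take $Z_\pm^2:=\sum_{m\ne0}|a_m^\pm|^2$.
\end{proof}

\begin{lem}\label{lemDich}
Let $U$ satisfy (\ref{limit}). Let $z$ be a smooth solution of $\Delta_0z=\dive_0(zU)+G$ for $t>0$, where $G\to0$ uniformly as $t\to\infty$. Assume that
\[
\overline{\partial_tz-U_\theta z}\to-\tau z_*,\qquad \|z\|_{L^2(\Sigma_t)}=O(e^{\gamma t})
\]
for some $z_*\in\R$ and $0\le\gamma<\Lambda$. Then, as $t\to\infty$, one of the following holds:\\
(a) $z\to z_*$ uniformly;\\
(b) $|\bar z|\to\infty$, $\partial_t\bar z/\bar z\to\tau$, and $z/\bar z\to1$ uniformly.
\end{lem}
\begin{proof}
The functions $z-z_*$ and $j=\partial_tz-U_\theta z+\tau z_*$ satisfy (\ref{first}) with
\[
E_1=(U_\theta-\tau)z,\qquad E_2=(U_\phi-\kappa)z,\qquad E_3=G,
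\]
and $\bar j\to0$. Put $a=\bar z-z_*$ and $R=1+|a|+Z_++Z_-$. Then
\[
\partial_tZ_+\ge\Lambda Z_+-o(R),\qquad \partial_ta=\tau a+o(R),\qquad \partial_tZ_-\le(\tau-\Lambda)Z_-+o(R).
\]
By Lemma \ref{lemInt}, $\int_t^{t+1}Z_+=O(e^{\gamma t})$. Apply Lemma \ref{lemCone} with $X=Z_+$, $Y=1+|a|+Z_-$ and the rates $\Lambda>\tau$. Since $\gamma<\Lambda$, we obtain $Z_+=o(1+|a|+Z_-)$.

Apply Lemma \ref{lemCone} again, with $X=|a|$, $Y=1+Z_-$ and the rates $\tau>0$. If $|a|=o(1+Z_-)$, then $\partial_tZ_-\le(\tau-\Lambda)Z_-+o(1+Z_-)$. Hence $Z_-\to0$ and $\|z-z_*\|\to0$. Otherwise $1+Z_-+Z_+=o(|a|)$, so $|\bar z|\to\infty$, $\partial_t\bar z/\bar z\to\tau$ and $\|z/\bar z-1\|\to0$.

By Lemma \ref{lemInt}, the translates $z(t+\cdot,\cdot)$ in the first case, and $z(t+\cdot,\cdot)/\bar z(t)$ in the second, are bounded in $W^{1,4}(\Sigma_0)$. So the convergence is uniform.
\end{proof}

\begin{lem}\label{lemSign}
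Let $v$ be a smooth tangent field on $M$ with $U_\theta>0$ near $S$. If $z$ is a smooth solution of $\Delta z=\dive(zv)$ on $M$ and $z^+\to0$ at $S$, then $z\le0$ on $M$.
\end{lem}
\begin{proof}
By Kato's inequality, $\nu:=\Delta z^+-\dive(z^+v)$ is a nonnegative measure on $M$. For a.e.\ $t$,
\[
\partial_t\overline{z^+}-\overline{U_\theta z^+}=\frac1{2\pi}\,\nu(\{t'<t\})\ge0,
\]
where $\{t'<t\}$ is the cap containing $N$. Thus $\overline{z^+}$ is nondecreasing for large $t$. It tends to $0$, so $z^+=0$ near $S$, and then $\nu=0$. Therefore $z^+$ is a nonnegative weak solution which vanishes on an open set. By the Harnack inequality, $z^+\equiv0$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{propAs}:}
By (\ref{limit}) and (\ref{growth}), the functions $f,\omega,B$ are $o(e^{2t})$. Also $f,\omega=O(e^{\gamma t})$ with $\gamma<\Lambda$: take $\gamma=2$ if $\Lambda>2$, and $\gamma=\max\{2-\delta,0\}$ otherwise. Lemma \ref{lemPoh} gives
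\begin{equation}\label{limI}
I(t)\to\tau+\frac{\kappa^2-\tau^2}4,\qquad \overline{\partial_tf-U_\theta f}\to\frac{\tau^2-\kappa^2}2=-\tau f_* .
\end{equation}
So Lemma \ref{lemDich} applies to $f$ and proves (ii). In particular $f$ is bounded on one side. Since $\int_{-\infty}^t\rho\bar f=-\bar U_\theta\to-\tau$, it follows that $f$ is integrable and $\int f=-2\pi\tau$.

By (\ref{cylB}), Lemma \ref{lemDich} applies to $\omega$ with $z_*=0$. Note that $\int_{-\infty}^t\rho\bar\omega=\bar U_\phi\to\kappa$. In case (a), Lemma \ref{lemSign} applied to $\pm\omega$ gives $\omega\equiv0$. Then $\kappa=0$ and $B$ is constant.

In case (b), $\omega$ has a strict sign near $S$. By Lemma \ref{lemSign} and the Harnack inequality, it has the same strict sign on $M$. Hence $\omega$ is integrable, $\int\omega=2\pi\kappa\neq0$, and $\kappa\omega>0$. Since $|\bar\omega|=e^{(\tau+o(1))t}$ is $o(e^{2t})$, we have $\tau\le2$. Next,
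\[
\partial_t\bar B=(\kappa+o(1))\bar\omega,\qquad \partial_t\bar\omega=(\tau+o(1))\bar\omega,
\]
so $\bar B/\bar\omega\to\kappa/\tau$. The translates $\omega(t+s,\phi)/\bar\omega(t)$ converge weakly in $W^{1,4}(\Sigma_0)$ to $e^{\tau s}$. By (\ref{cylB}), the translates $(B-\bar B)(t+s,\phi)/\bar\omega(t)$ are bounded in $W^{1,4}(\Sigma_0)$, and their $\phi$-derivatives tend weakly to $0$. Hence they tend to $0$ uniformly. Thus $B=(\kappa/\tau+o(1))\omega$, so $B$ is integrable and tends to $+\infty$.

In both cases the value of $\int B$ follows from (\ref{limI}). \qed

\section{Classification of solutions on $\bS^2\setminus\{S\}$}

In double integrals over pairs $(P,\tilde P)\in\bS^2\times\bS^2$ we write $z=z(P)$ and $\tilde z=z(\tilde P)$. For an integrable function $z$, let $A(\lambda)$ be the area of $\{z<\lambda\}$, and set
\[
D(z):=\frac12\iint|z-\tilde z|=\int_{\R}A(\lambda)(4\pi-A(\lambda))\,d\lambda .
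\]
Then
\begin{equation}\label{min}
\iint\min\{z,\tilde z\}=4\pi\int z-D(z).
\end{equation}

\begin{lem}\label{lemIso}
Let $z$ be a nonconstant, integrable, real analytic function on $M$ with a limit $z(S)\in[-\infty,+\infty]$ at $S$. Let $w>0$ be continuous on $M$. For regular values $\lambda\ne z(S)$ put $F(\lambda):=\int_{\{z=\lambda\}}|\nabla z|/w$. Then
\[
D(z)\le\int F(z)\,w .
\]
If equality holds, then $|\nabla z|/w$ is constant on almost every level set. If equality holds and $w=1$, then $\mathcal Kz=0$ on $M$ for some nonzero Killing field $\mathcal K$ of $\bS^2$.
\end{lem}
\begin{proof}
The critical values of $z$ are countable, and its level sets and its critical set have zero area. So $F(z)$ is defined a.e. For a regular value $\lambda\neq z(S)$, the set $\{z=\lambda\}$ is a finite union of smooth closed curves. Let $L(\lambda)$ be their total length. By the coarea formula, the Cauchy-Schwarz inequality and the isoperimetric inequality $L^2\ge A(4\pi-A)$ on $\bS^2$,
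\[
\int F(z)\,w=\int_\R F(\lambda)\int_{\{z=\lambda\}}\frac{w}{|\nabla z|}\,d\lambda\ge\int_\R L(\lambda)^2d\lambda\ge D(z).
\]
In case of equality, almost every nonempty level set is a single circle on which $|\nabla z|/w$ is constant.

Let $w=1$, and let $\lambda_0\ne z(S)$ be a regular value attained by $z$. By continuity, every level set with $\lambda$ near $\lambda_0$ is a circle on which $|\nabla z|$ is constant. These circles are equidistant from each other, hence concentric. The generator $\mathcal K$ of rotations about their center satisfies $\mathcal Kz=0$ on an open set, and so on $M$ by analyticity.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm1}:}
In view of Proposition \ref{propAs}, we may assume that $\kappa=0$ or $f(S)>-\infty$, and we must show that $u$ is axisymmetric. After a reflection in $\phi$ we may take $\kappa\ge0$.

\textbf{Step 1.} \emph{We have $D(B)\le2\pi^2\kappa^2$.}

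If $\kappa=0$, then $B$ is constant. If $\kappa>0$, then $\omega>0$, the sets $\{B\le\lambda\}$ are compact in $M$, and (\ref{sys}) gives $v=\nabla\ln\omega+(\nabla B)^\perp/\omega$. By Stokes' theorem, for regular $\lambda$,
\[
\int_{\{B=\lambda\}}\frac{|\nabla B|}{\omega}=\int_{\{B<\lambda\}}\omega .
\]
Lemma \ref{lemIso} with $z=B$ and $w=\omega$ yields
\begin{equation}\label{DB}
D(B)\le\iint_{\tilde B<B}\omega\tilde\omega=\frac12\Big(\int\omega\Big)^2=2\pi^2\kappa^2 .
\end{equation}

\textbf{Step 2.} \emph{The functions $f$ and $\omega$ do not depend on $\phi$.}

If $f$ is constant, then $f_*=f=-\tau/2$ by (\ref{ints}). So $\kappa=0$ and $\omega=0$, and we are done.

Let $f$ be nonconstant, and put $F(\lambda)=\int_{\{f=\lambda\}}|\nabla f|$. By (\ref{sys}),
\[
\dive\big(\nabla f-(f-\lambda)v\big)=-(\lambda+2)f-2B .
\]
Integrate this over whichever of $\{f<\lambda\}$ and $\{f>\lambda\}$ is relatively compact in $M$. For regular $\lambda$ we get $F=F_-$ if $\lambda<f(S)$, and $F=F_+$ if $\lambda>f(S)$, where
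\[
F_-(\lambda):=-\int_{\{f<\lambda\}}\big((\lambda+2)f+2B\big),\qquad F_+(\lambda):=\int_{\{f>\lambda\}}\big((\lambda+2)f+2B\big).
\]
By (\ref{ints}),
\begin{equation}\label{Fdiff}
F_+(\lambda)-F_-(\lambda)=2\pi\tau(f_*-\lambda).
\end{equation}
Let $R:=2\iint_{\tilde f<f}(\tilde B-B)^+\ge0$. The set $\{f=\tilde f\}$ is null, so symmetry in $(P,\tilde P)$ gives
\begin{align*}
\int F_-(f)&=-\iint_{\tilde f<f}\big(f\tilde f+2\tilde f+2\tilde B\big)\\
&=-\frac12\Big(\int f\Big)^2-\iint\min\{f,\tilde f\}-\iint\min\{B,\tilde B\}-R .
\end{align*}
Inserting (\ref{min}) and (\ref{ints}), we arrive at
\begin{equation}\label{key}
\int F_-(f)=D(f)-\big(2\pi^2\kappa^2-D(B)\big)-R .
\end{equation}

We claim that $\int F(f)\le\int F_-(f)$. If $f(S)=+\infty$, then $F=F_-$. If $f(S)=f_*$, then $F\le F_-$ by (\ref{Fdiff}), strictly for $\lambda>f_*$. If $f(S)=-\infty$, then $F=F_+$ and, by assumption, $\kappa=0$. In that case $f_*=-\tau/2$ is the mean of $f$, so $\int F_+(f)=\int F_-(f)$ by (\ref{Fdiff}). This proves the claim.

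On the other hand, $D(f)\le\int F(f)$ by Lemma \ref{lemIso}. Comparing with (\ref{DB}) and (\ref{key}), we conclude that
\begin{equation}\label{eq}
D(f)=\int F(f)=\int F_-(f),\qquad D(B)=2\pi^2\kappa^2,\qquad R=0 .
\end{equation}
In particular $\mathcal Kf=0$ for a nonzero Killing field $\mathcal K$.

Suppose $\kappa=0$. The nonconstant function $f$ exceeds its mean $f_*$ on an open set, so (\ref{eq}) excludes $f(S)=f_*$. Thus $|f|\to\infty$ at $S$. Since $f$ is constant along the orbits of $\mathcal K$, we must have $\mathcal K(S)=0$. So $\mathcal K$ is a multiple of $\partial_\phi$, and $\partial_\phi f=0$. Also $\omega=0$.

Suppose $\kappa>0$. Since $R=0$, we have $\tilde B\le B$ whenever $\tilde f<f$. By continuity, $B$ takes equal values at any two noncritical points of $f$ on the same level. Hence $\mathcal KB=0$. As $B\to+\infty$ at $S$, the field $\mathcal K$ is again a multiple of $\partial_\phi$, and $f,B$ do not depend on $\phi$. Equality holds in (\ref{DB}), so $|\nabla B|/\omega$ is constant on almost every level set of $B$. Therefore $\omega$ does not depend on $\phi$.

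\textbf{Step 3.} By Step 2 and (\ref{cylU}), the function $(U_\theta-\bar U_\theta)-i(U_\phi-\bar U_\phi)$ is holomorphic in $t+i\phi$. It is bounded and has zero average, so it vanishes. Hence $u$ is axisymmetric. If $\kappa=0$, then $\omega=0$ gives $U_\phi=0$, and $u=u_{\tau,\sigma}$ by Theorem B. \qed

\section{Axisymmetry of solutions near $u_{\tau,\sigma}$ when $\tau>3/2$}

Throughout this section $(\tau,\sigma)\in J$, $\tau>3/2$, $\kappa=0$ and $\Lambda=\Lambda(\tau,0)>2$.

\subsection{The linearized equations}

The linearization of (\ref{sys}) at $(v,f,\omega,B)$, for the variation $(\xi,h,\varpi,\beta)$, is
\begin{equation}\label{lin}
\begin{aligned}
&\dive\xi=-h,\qquad \curl\xi=\varpi,\qquad \nabla\beta=(\nabla\varpi-\varpi v-\omega\xi)^\perp,\\
&\Delta h-\dive(hv+f\xi)=-2(h+\beta).
\end{aligned}
\end{equation}
Write $(\xi_1,\xi_2)=\sin\theta\,(\xi\cdot e_\theta,\xi\cdot e_\phi)$, and define
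\[
j[h]:=\partial_th-U_\theta h-f\xi_1,\qquad j[\varpi]:=\partial_t\varpi-U_\theta\varpi-\omega\xi_1=\partial_\phi\beta,
\]
\[
\mathcal E(t):=\|\xi_1\|+\|\xi_2\|+e^{-2t}\big(\|h\|+\|\varpi\|+\|j[h]\|_{H^{-1}(\bS^1)}+\|j[\varpi]\|_{H^{-1}(\bS^1)}\big).
\]

\begin{prop}\label{propND}
Let $(\xi,h,\varpi,\beta)$ be a smooth solution on $M$ of (\ref{lin}) at $u_{\tau,\sigma}$. Assume that $\xi_1,\xi_2,h,\varpi,\beta$ have zero average in $\phi$, and that $\mathcal E(t)=O(e^{-t/2})$. Then the solution is zero.
\end{prop}

In this subsection a prime denotes $d/dx$. We first show that the radial velocity of $u_{\tau,\sigma}$ is monotone.

\begin{lem}\label{lemg}
If $\sigma\ne\tau/4$, then $g:=f'$ has no zero in $(-1,1]$, and $\partial_t\ln|g|\to\tau+2$ as $t\to\infty$.
\end{lem}
\begin{proof}
Here $0\le b<1$, $q(1)<b$ and $q(1)\ne0$. So $q(b-q)$ has no zero, and $q\to0$ as $y\to0$. Differentiating (\ref{explicit}) twice,
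\[
g=-\frac{q(b-q)}{y^2}\big(1+y-(1-y)\chi\big),\qquad \chi:=b-2q .
\]
As a function of $s=-\ln y\ge0$, $\chi$ solves $d\chi/ds=(b^2-\chi^2)/2$. The function $(1+y)/(1-y)=\coth(s/2)$ solves the same equation with $b$ replaced by $1$, and tends to $+\infty$ as $s\to0$. By comparison $\chi<(1+y)/(1-y)$, so $g\neq0$.

Since $\partial_t=-2(1-y)y\partial_y$, the logarithmic $t$-derivatives of $q(b-q)$, of $y^{-2}$ and of the last factor of $g$ tend to $-2b$, $4$ and $0$. Their sum is $\tau+2$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{propND}:}
Since $\omega=0$, we have $\Delta\varpi=\dive(\varpi v)$. As $\bar\varpi=0$, Lemma \ref{lemDich} with $\gamma=3/2$ gives $\varpi\to0$ at $S$. By Lemma \ref{lemSign}, $\varpi=0$. Hence $\beta=0$ and $\xi=\nabla\psi$ with $\bar\psi=0$.

Fix $m\ge1$, and denote again by $h(x)$ and $\psi(x)$ the coefficients of $\cos m\phi$, or those of $\sin m\phi$. They satisfy
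\begin{align}
&-\big((1-x^2)\psi'\big)'+\frac{m^2\psi}{1-x^2}=h,\label{modepsi}\\
&-\big((1-x^2)h'\big)'+\frac{m^2h}{1-x^2}-U_\theta h'-2(f+1)h+(1-x^2)f'\psi'=0.\label{modeh}
\end{align}
By the bound on $\mathcal E$,
\begin{equation}\label{decay}
|\psi|+|\partial_t\psi|=O(e^{-t/2}),\qquad |h|+|\partial_th|=O(e^{3t/2}).
\end{equation}
It suffices to show $h=0$, since $\psi\cos m\phi$ is then harmonic on $M$ and tends to $0$ at $S$.

\textbf{Case 1.} $\sigma=\tau/4$. Then $f=-\tau/2$, and $\eta=y^{\tau/2}h$ solves equation (\ref{hyp}) of Section 7. By (\ref{decay}), $\eta\to0$ at $S$. Since $\lambda_m^+>2$, Lemma \ref{lemHyp} gives $\eta=0$.

\textbf{Case 2.} $\sigma\ne\tau/4$. As $B$ is constant, differentiating the last equation of (\ref{sys}) gives
\begin{equation}\label{eqg}
(1-x^2)g''+(U_\theta-4x)g'+3fg=0 .
\end{equation}
Multiply (\ref{modeh}) by $\eta:=h/g$. By (\ref{modepsi}), the last term becomes $\frac12\big(m^2\psi^2-(1-x^2)^2\psi'^2\big)'$. Up to a derivative, the other terms add up to
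\[
(1-x^2)g\eta'^2+\Big(\frac{m^2g}{1-x^2}-\frac12\big((1-x^2)g'\big)'-\frac12U_\theta g'-\frac32fg-2g\Big)\eta^2 .
\]
By (\ref{eqg}), the coefficient of $\eta^2$ equals $m^2g/(1-x^2)-xg'-2g$. Writing $-xg'\eta^2=-(xg\eta^2)'+g\eta^2+2xg\eta\eta'$, we obtain
\begin{equation}\label{square}
g\Big[(1-x^2)\Big(\eta'+\frac{x\eta}{1-x^2}\Big)^2+\frac{m^2-1}{1-x^2}\,\eta^2\Big]+H'=0,
\end{equation}
where
\[
H=-(1-x^2)\eta h'+\tfrac12\big((1-x^2)g'-U_\theta g-2xg\big)\eta^2+\tfrac12\big(m^2\psi^2-(1-x^2)^2\psi'^2\big).
\]
By smoothness at $N$, $H\to0$ as $x\to1$. Since $(1-x^2)\frac d{dx}=-\partial_t$, Lemma \ref{lemg} and (\ref{decay}) give
\[
|H|\le C\big(e^{3t}/|g|+e^{-t}\big)\to0\quad\text{as }x\to-1 .
\]
As $g$ has one sign, the bracket in (\ref{square}) vanishes identically. Hence $\eta=c\sqrt{1-x^2}$ for a constant $c$, and $|h|=|c|\,e^{(\tau+1+o(1))t}$. By (\ref{decay}), $c=0$. \qed

\subsection{Proof of Theorem \ref{thm2}}

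Suppose that $u^n$ are non-axisymmetric solutions with $\|u^n-u_{\tau,\sigma}\|_*\to0$. By Lemma \ref{lemBound}, $u^n\to u_{\tau,\sigma}$ in $C^\infty_{loc}(M)$, and
\[
\epsilon_{n,T}:=\sup_{t\ge T}\big(|U^n-(\tau,0)|+\rho|f^n|+\rho|\omega^n|+\rho\big)\to0\quad\text{as }n,T\to\infty .
\]
The $\phi$-derivatives of $U^n,f^n,\omega^n,B^n$ define a nonzero solution $(\xi,h,\varpi,\beta)$ of (\ref{lin}) at $u^n$. All of $\xi_1,\xi_2,h,\varpi,\beta,j[h],j[\varpi]$ are $\phi$-derivatives, so they have zero average. By (\ref{growth}) and (\ref{cylU}), $\int_t^{t+1}\mathcal E$ is bounded as $t\to\infty$. We claim that there are $T$ and $C$ such that, for all large $n$,
\begin{equation}\label{unif}
\mathcal E(t)\le Ce^{-(t-T)/2}\,\mathcal E(T),\qquad t\ge T .
\end{equation}

The pair $(h,j[h])$ satisfies (\ref{first}) with $\kappa=0$ and
\[
E_1=(U^n_\theta-\tau)h+f^n\xi_1,\qquad E_2=U^n_\phi h+f^n\xi_2,\qquad E_3=-2\rho(h+\beta).
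\]
The same holds for $(\varpi,j[\varpi])$, with $h,f^n$ replaced by $\varpi,\omega^n$ and with $E_3=0$. Since $\|\beta\|\le C\|j[\varpi]\|_{H^{-1}}$, all these errors satisfy $e^{-2t}\|E_i\|\le C\epsilon_{n,T}\,\mathcal E$ for $t\ge T$. The function $\zeta=\xi_1+i\xi_2$ satisfies
\[
\partial_t\zeta=i\partial_\phi\zeta+\rho(i\varpi-h).
\]
Let $\Xi_+$ and $\Xi_-$ be the norms of the parts of $\zeta$ with negative and with positive frequencies, respectively. With $Z_\pm$ from Lemma \ref{lemSplit} and $0<\mu<1$, put
\[
X:=e^{-2t}\big(Z_+[h]+Z_+[\varpi]\big)+\mu\,\Xi_+,\qquad Y:=e^{-2t}\big(Z_-[h]+Z_-[\varpi]\big)+\mu\,\Xi_- .
\]
Let $\alpha=\min\{\Lambda-2,1\}>0$. Then for a.e.\ $t\ge T$,
\[
\partial_tX\ge\alpha X-\epsilon(X+Y),\qquad \partial_tY\le-Y+\epsilon(X+Y),\qquad \epsilon=C(\mu+\epsilon_{n,T}/\mu).
\]
Fix $\mu$ small and then $T$ large, so that $\epsilon\le\alpha/4$ for large $n$. Then $\partial_t(X-Y)\ge\frac\alpha2(X+Y)$. If $X>Y$ at some $t\ge T$, then $X-Y$ grows exponentially, which is impossible. So $X\le Y$, and therefore $\partial_tY\le-Y/2$. Since $X+Y$ is comparable to $\mathcal E$, this proves (\ref{unif}).

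Normalize $(\xi,h,\varpi,\beta)$ so that its $L^2$ norm on the cap $\{t<T+1\}$ is $1$. This is possible by analyticity. Interior estimates for (\ref{lin}), together with $\Delta\varpi=\dive(\varpi v^n+\omega^n\xi)$, bound $\mathcal E(T)$ uniformly in $n$. By (\ref{unif}) and the same estimates, a subsequence converges in $C^\infty_{loc}(M)$. The limit is nonzero and satisfies the hypotheses of Proposition \ref{propND}. This is a contradiction. \qed

\section{Existence of non-axisymmetric solutions when $\tau<3/2$}

\subsection{Framework of the proof}

Fix $\tau$ and $\delta$ as in Theorem \ref{thm3}. Let $\lambda_m^\pm=\frac\tau2\pm\sqrt{\tau^2/4+m^2}$, so that $\lambda_1^+=\Lambda(\tau,0)<2-\delta$. Increasing $\delta$ slightly, we may assume that $\lambda_m^+\ne2-\delta$ for all $m$.

We look for solutions with $v=\nabla\Phi$, $f=-\Delta\Phi$, $\omega=0$ and $B$ equal to a constant $c$. Then (\ref{sys}) reduces to
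\[
\mathcal N(\Phi):=\Delta^2\Phi-\dive(\Delta\Phi\,\nabla\Phi)+2\Delta\Phi=2c .
\]
By (\ref{explicit}), $u_{\tau,\sigma}$ is of this form, with $\Phi=\Phi_0+\psi_\ell$ and
\[
\Phi_0:=-\frac\tau2\ln y,\qquad \psi_\ell:=-2\ln(1+\ell y^b),\qquad \ell=\frac{4\sigma-\tau}{4-\tau-4\sigma}\in(-1,\infty).
\]
Let $H^k_a$ be the Hilbert space of $\psi\in H^k_{loc}(M)$ such that $e^{-at}\psi\in H^k((0,\infty)\times\bS^1)$. Set
\[
\mathbf X:=H^4_{-\delta},\qquad \mathbf Y:=H^0_{4-\delta},\qquad G(\psi,c):=\mathcal N(\Phi_0+\psi)-2c .
\]
Since $\Delta\Phi_0=\tau/2$,
\[
G(\psi,c)=\mathcal A\Delta\psi-Q(\psi,\psi)+\tau-\frac{\tau^2}4-2c,
\]
where
\[
\mathcal Ah:=\Delta h-\dive(h\nabla\Phi_0)+\Big(2-\frac\tau2\Big)h,\qquad Q(\psi,\hat\psi):=\dive(\Delta\psi\,\nabla\hat\psi).
\]
The space $H^2$ is an algebra in two dimensions. So $Q$ is bounded from $\mathbf X\times\mathbf X$ to $H^1_{4-2\delta}$, which is compactly embedded in $\mathbf Y$. In particular $G:\mathbf X\times\R\to\mathbf Y$ is smooth.

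Since $2b=2-\tau>\delta$, the map $\ell\mapsto\psi_\ell\in\mathbf X$ is real analytic. The derivative of $G$ at the point corresponding to $u_{\tau,\sigma}$ is
\[
L_\ell(\psi,c):=\mathcal A\Delta\psi-Q(\psi_\ell,\psi)-Q(\psi,\psi_\ell)-2c .
\]

\subsection{The linearized operator}

\begin{lem}\label{lemOnto}
The operator $L_\ell:\mathbf X\times\R\to\mathbf Y$ is Fredholm. It is surjective for all $\ell$ outside a discrete subset of $(-1,\infty)$.
\end{lem}
\begin{proof}
As $t\to\infty$, the coefficients of $\rho^2\mathcal A\Delta$ converge exponentially, with all derivatives, to those of
\[
\big((\partial_t+2)^2-\tau(\partial_t+2)+\partial_\phi^2\big)\big(\partial_t^2+\partial_\phi^2\big).
\]
This operator annihilates $e^{\lambda t+im\phi}$ exactly when
\begin{equation}\label{roots}
\lambda\in\{m,\ -m,\ \lambda_m^+-2,\ \lambda_m^--2\}.
\end{equation}
We use the following theorem of Lockhart and McOwen \cite{LM}. On a manifold with a cylindrical end, an asymptotically translation invariant elliptic operator of order $k$ is Fredholm from $H^k_a$ to $H^0_a$, provided that $a$ is not the real part of an exponent $\lambda$ of the limit operator. None of the numbers (\ref{roots}) equals $-\delta$. So $L_0$ is Fredholm, and so is its compact perturbation $L_\ell$.

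We show that $L_0$ is surjective. Let $\eta\in H^0_{\delta-2}$ annihilate its range under integration on $\bS^2$. Then $\int\eta=0$ and $\Delta\mathcal A^*\eta=0$ on $M$, where
\[
\mathcal A^*\eta=\Delta\eta+\nabla\Phi_0\cdot\nabla\eta+\Big(2-\frac\tau2\Big)\eta .
\]
By interior estimates, $\eta$ and its derivatives in $(t,\phi)$ are $O(e^{(\delta-2)t})$. So $\mathcal A^*\eta=O(e^{\delta t})$ is a harmonic function of $e^{t+i\phi}\in\mathbb C$ with sublinear growth. It is therefore constant.

For $m\ge1$, the Fourier coefficient $\eta_m$ thus solves (\ref{hyp}) and is $O(y^{1-\delta/2})$. The exponents of (\ref{hyp}) at the regular singular point $y=0$ are $\lambda_m^\pm/2$. If $\lambda_m^+<2-\delta$, no nonzero solution decays that fast, so $\eta_m=0$. If $\lambda_m^+>2-\delta$, then $m+\lambda_m^+>2$, and $\eta_m=0$ by Lemma \ref{lemHyp}.

Hence $\eta$ is axisymmetric. An axisymmetric function which is smooth at $N$, and for which $\mathcal A^*\eta$ is constant, is determined by that constant and by $\eta(N)$. Since $\mathcal A^*1=2-\tau/2$ and $\mathcal A^*y=1-\tau/2$, we get $\eta=c_0+c_1y$. The decay at $S$ gives $c_0=0$, and $\int\eta=0$ gives $c_1=0$. So $L_0$ is surjective.

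Finally, restrict $L_\ell$ to a closed complement of $\ker L_0$. This gives an analytic family of compact perturbations of an isomorphism, and the family is invertible at $\ell=0$. By the analytic Fredholm theorem, it is invertible outside a discrete set.
\end{proof}

\begin{lem}\label{lemKer}
For every $\ell>-1$, $\ker L_\ell$ contains an element $(\Psi(t)\cos\phi,0)$ with $\Psi\not\equiv0$.
\end{lem}
\begin{proof}
The equation $L_\ell(\Psi\cos\phi,0)=0$ is a linear ordinary differential equation of order four. The solutions for which $\Psi\cos\phi$ is smooth at $N$ form a space of dimension two, as one sees by solving the Dirichlet problem on a small cap about $N$.

As $t\to\infty$, the normalized coefficients converge exponentially to constants. The characteristic roots of the limit are (\ref{roots}) with $m=1$. Three of them, namely $-1$ and $\lambda_1^\pm-2$, are less than $-\delta$. So the solutions with $e^{\delta t}\Psi\in H^4(0,\infty)$ form a space of dimension three. Since $2+3>4$, the two spaces have a nonzero common element.
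\end{proof}

\noindent\emph{Proof of Theorem \ref{thm3}:}
First let $L_\ell$ be surjective. By the implicit function theorem, $G^{-1}(0)$ is a smooth manifold near the point corresponding to $u_{\tau,\sigma}$, with tangent space $\ker L_\ell$. By Lemma \ref{lemKer} it contains a curve $(\psi^\epsilon,c^\epsilon)$ with
\[
\psi^\epsilon=\psi_\ell+\epsilon\,\Psi\cos\phi+O(\epsilon^2)\quad\text{in }\mathbf X .
\]
By elliptic regularity, $\Phi=\Phi_0+\psi^\epsilon$ is smooth on $M$. Hence
\[
u^\epsilon=\nabla\Phi-(\Delta\Phi)e_r,\qquad p^\epsilon=c^\epsilon-\Delta\Phi-\tfrac12|\nabla\Phi|^2
\]
define a solution. It is not axisymmetric for small $\epsilon\ne0$. By the Sobolev embedding,
\[
U^\epsilon=\nabla_0\Phi=(\tau,0)+O(e^{-\delta t}),\qquad \|u^\epsilon-u_{\tau,\sigma}\|_*\le C\|\psi^\epsilon-\psi_\ell\|_{\mathbf X}\to0 .
\]
By Lemma \ref{lemOnto}, every other value of $\ell$ is a limit of values of this kind. Since $\ell\mapsto\psi_\ell\in\mathbf X$ is continuous, a diagonal sequence completes the proof. \qed

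\section{Two lemmas on ODE}

The first lemma is a variant of one due to Merle and Zaag \cite{MZ}.

\begin{lem}\label{lemCone}
Let $\alpha_1>\alpha_2$. Let $X\ge0$ and $Y>0$ be locally Lipschitz functions which satisfy, a.e.\ as $t\to\infty$,
\[
\partial_tX\ge\alpha_1X-o(1)(X+Y),\qquad \partial_tY\le\alpha_2Y+o(1)(X+Y).
\]
Then either $X/Y\to0$, or $X/Y\to\infty$ and $X\ge e^{(\alpha_1-o(1))t}$.
\end{lem}
\begin{proof}
The quotient $R=X/Y$ satisfies $\partial_tR\ge(\alpha_1-\alpha_2)R-o(1)(1+R)^2$. Given a compact interval in $(0,\infty)$, $\partial_tR$ is thus bounded below by a positive constant whenever $t$ is large and $R$ lies in that interval. Hence $R\to0$ or $R\to\infty$. In the second case $\partial_tX\ge(\alpha_1-o(1))X$.
\end{proof}

\begin{lem}\label{lemHyp}
Let $\tau\in\R$, let $m\ge1$ be an integer, and let $\lambda_m^\pm=\frac\tau2\pm\sqrt{\tau^2/4+m^2}$. Assume $m+\lambda_m^+>2$. Then every bounded solution on $(0,1)$ of
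\begin{equation}\label{hyp}
\frac{d}{dy}\Big(y(1-y)\frac{d\eta}{dy}\Big)-\frac\tau2(1-y)\frac{d\eta}{dy}-\frac{m^2\eta}{4y(1-y)}+\Big(2-\frac\tau2\Big)\eta=0
\end{equation}
is zero.
\end{lem}
\begin{proof}
The equation has three regular singular points. Its exponents are $\pm m/2$ at $y=1$, $\lambda_m^\pm/2$ at $y=0$, and $-1$, $2-\tau/2$ at infinity. Put $k=(m+\lambda_m^+)/2$. The solutions bounded near $y=1$ are the multiples of
\[
(1-y)^{m/2}\,y^{\lambda_m^+/2}\;{}_2F_1(a_1,a_2;m+1;1-y),\qquad a_1=k-1,\quad a_2=k+2-\frac\tau2 .
\]
Here $a_1>0$ by assumption, and $a_2>0$ since $\lambda_m^+>\tau$. Also $a_3:=a_1+a_2-m-1=(\lambda_m^+-\lambda_m^-)/2>0$. By Gauss's formula, this solution is asymptotic as $y\to0$ to
\[
\frac{\Gamma(m+1)\Gamma(a_3)}{\Gamma(a_1)\Gamma(a_2)}\,y^{\lambda_m^-/2},
\]
which is unbounded because $\lambda_m^-<0$.
\end{proof}

\end{document}
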